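# A Short Proof that the Two Views of Pointwise Maximal Leakage Coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pointwise maximal leakage (PML) can be defined through adversaries who guess a randomized function of a secret, or through adversaries who maximize a gain function. Saeidian, Cervia, Oechtering, and Skoglund proved that the two models produce the same leakages, and that the largest of these is the logarithm of the largest posterior-to-prior ratio. We prove both statements with one construction: scale the gain matrix until its rows sum to at most one, and spread the missing probability over erasure letters that are too unlikely to be worth guessing. The proof needs no shattering channel and no case distinctions, and it yields one randomized function for all outcomes at once. The only outcomes excluded from the equivalence are those with zero posterior gain, where it is false.

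## I. Introduction

Let $X$ be a secret, and suppose an adversary sees one outcome $y$ of a mechanism applied to $X$. How much has she learned? The answer depends on what she wants, and two threat models are in common use. In the model of Issa et al. [2], she wants to guess a randomized function $U$ of $X$. In the model of Alvim et al. [3], she picks a guess $w$ and is paid $g(x,w)$. Both models compare her best performance after the observation with her best performance before it.

Saeidian et al. [1] adapted these models to individual outcomes and built PML on two theorems. The first gives a formula for the worst-case leakage over all $U$. The second, which they single out as a main contribution, states that the models are equivalent adversary by adversary: each $U$ leaks exactly as much as some $g$, and conversely.

The difficulty in both theorems lies in constructing $U$. For the formula, [1] uses the *shattering channel* of [2], and a lighter construction appears in the work of Kurri et al. [5]. For the equivalence, [1, App. A] mixes two generalized shattering channels and works through several cases. Later papers [6], [7] quote the equivalence from [1], and we know of no other proof of it. Related average-case results [9], [10] are discussed in Section III.

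### A. Overview and Contributions

*1) One construction for both theorems:* A channel is a gain matrix whose rows sum to one. Hence, we can turn a suitably scaled gain matrix into a channel by appending columns, and nothing changes as long as no new column beats the best old one. For example, we may pass from

$$
g=\begin{bmatrix}\frac23&\frac13\\[2pt] 0&\frac12\\[2pt] 0&0\end{bmatrix}
\qquad\text{to}\qquad
P_{U\mid X}=\begin{bmatrix}\frac23&\frac13&0&0\\[2pt] 0&\frac12&\frac14&\frac14\\[2pt] 0&0&\frac12&\frac12\end{bmatrix}.
$$

Under a uniform prior, the best column of $g$ has mean $5/18$. A single appended column would have mean $1/2$ and would take over, but the two shown have mean $1/4$ each. With enough columns, the same holds under the posteriors. This proves the equivalence (Section II-B), and the formula then follows without a second channel construction (Section II-C).

*2) Consequences:* The construction never looks at which guess is optimal, so it serves all outcomes simultaneously. In Section II-D, we note that it extends to secrets on general alphabets and that it attains PML with the smallest possible alphabet.

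The proofs rely on no outside results.

### B. Notation

As in [1], alphabets are finite unless stated otherwise. We fix a joint distribution $P_{XY}$ on $\mathcal X\times\mathcal Y$. Letters of probability zero affect none of the quantities below, so we delete them and assume that $P_X$ and $P_Y$ have full support. We write $\mathbb 1[\cdot]$ for an indicator and set $\log 0=-\infty$.

## II. Definitions, Proofs, and Properties

### A. Randomized Function View of Leakage

A *randomized function* of $X$ is a finite random variable $U$ satisfying the Markov chain $U-X-Y$. The adversary draws a guess $\hat U$ from a kernel $P_{\hat U\mid Y}$, and her leakage is

$$
\ell_U(X\to y):=\log\frac{\sup_{P_{\hat U\mid Y}}\mathbb P[U=\hat U\mid Y=y]}{\max_u P_U(u)}
=\log\frac{\max_u P_{U\mid Y=y}(u)}{\max_u P_U(u)}. \tag{1}
$$

The second equality holds because a random guess earns an average of what the fixed guesses earn.

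**Definition 1** (PML [1, Def. 1])**.** For $y\in\mathcal Y$, let $\ell(X\to y):=\sup_{P_{U\mid X}}\ell_U(X\to y)$.

**Theorem 1** ([1, Thm. 1])**.** *For all $y\in\mathcal Y$,*

$$
\ell(X\to y)=\log\max_{x\in\mathcal X}\frac{P_{X\mid Y=y}(x)}{P_X(x)}. \tag{2}
$$

We prove this in Section II-C, after the equivalence.

### B. Gain Function View of Leakage

A *gain function* is a map $g:\mathcal X\times\mathcal W\to[0,\infty)$, where $\mathcal W$ is a finite set of guesses. We exclude $g\equiv0$, whose leakage is undefined. Given a distribution $Q$ on $\mathcal X$, denote the best expected gain by

$$
V_g(Q):=\max_{w\in\mathcal W}\sum_{x}Q(x)\,g(x,w).
$$

Note that $V_g(P_X)>0$. The adversary draws a guess $W$ from a kernel $P_{W\mid Y}$. By the same averaging as in (1), her leakage is

$$
\ell_g(X\to y):=\log\frac{\sup_{P_{W\mid Y}}\mathbb E[g(X,W)\mid Y=y]}{\max_w\mathbb E[g(X,w)]}
=\log\frac{V_g(P_{X\mid Y=y})}{V_g(P_X)}. \tag{3}
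$$

**Theorem 2** (cf. [1, Thm. 2])**.**

1. *For every randomized function $U$, there is a gain function $g$ with $\ell_g(X\to y)=\ell_U(X\to y)$ for all $y$.*
2. *For every gain function $g$, there is a randomized function $U$ with $\ell_U(X\to y)=\ell_g(X\to y)$ for all $y$ such that $\ell_g(X\to y)>-\infty$.*

*Proof.* 1) Take $g(x,u):=P_{U\mid X=x}(u)$. By the Markov chain $U-X-Y$,

$$
\max_u P_U(u)=V_g(P_X),\qquad \max_u P_{U\mid Y=y}(u)=V_g(P_{X\mid Y=y}), \tag{4}
$$

so (1) and (3) agree.

2) Scaling $g$ does not change (3), so we may assume that $s(x):=\sum_w g(x,w)\le1$ for all $x$. Choose a positive integer $n$ such that $1/n$ is at most every nonzero number in the finite list $V_g(P_X)$, $V_g(P_{X\mid Y=y})$, $y\in\mathcal Y$. Add $n$ new *erasure letters* $e_1,\dots,e_n$ to $\mathcal W$, and define $U$ by the channel

$$
P_{U\mid X=x}(w):=g(x,w),\qquad P_{U\mid X=x}(e_i):=\frac{1-s(x)}{n}. \tag{5}
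$$

Let $Q$ be the prior, or a posterior with $V_g(Q)>0$. When $X\sim Q$, the likeliest letter of $\mathcal W$ has probability $V_g(Q)$, while each erasure letter has probability at most $1/n\le V_g(Q)$. Thus, (4) holds again, and (1) and (3) agree. ∎

**Remark 1.** The condition in part 2 is automatic for strictly positive gains. It is not stated in [1], but it is necessary. Both maxima in (1) lie in $[1/|\mathcal U|,1]$, where $\mathcal U$ is the alphabet of $U$, so

$$
|\ell_U(X\to y)|\le\log|\mathcal U|. \tag{6}
$$

Hence, no $U$ can match $\ell_g(X\to y)=-\infty$. This value does occur: let $X=Y$ be a uniform bit, let there be one guess with gain $\mathbb 1[x=0]$, and take $y=1$. Theorem 2 therefore covers every case in which the equivalence holds.

### C. The Formula for PML

*Proof of Theorem 1.* Let $r$ be the maximum in (2). Since $P_{X\mid Y=y}\le rP_X$, every gain function satisfies

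$$
V_g(P_{X\mid Y=y})\le r\,V_g(P_X).
$$

Equality holds for $\mathcal W=\mathcal X$ and $g^*(x,w):=\mathbb 1[x=w]/P_X(x)$, because $V_{g^*}(P_X)=1$ and $V_{g^*}(P_{X\mid Y=y})=r$. So the largest $g$-leakage is $\log r$. By Theorem 2, the $U$-leakages are exactly the finite $g$-leakages, and (2) follows. ∎

The same lines establish the alternative definition of PML.

**Corollary 1** ([1, Cor. 1])**.** *For all $y\in\mathcal Y$, we have $\ell(X\to y)=\max_g\ell_g(X\to y)$.*

### D. Properties

The proofs of both theorems are now complete. We record three further properties of the channel (5).

**Proposition 1.**

1. *(Independence of $P_{XY}$.) If no row of $g$ is zero, then the channel in part 2 of Theorem 2 can be chosen to depend on $g$ alone.*
2. *(General alphabets.) Let $X$ take values in any measurable space, and fix a posterior $P_{X\mid Y=y}$. If $g$ is bounded and measurable, $\mathcal W$ is finite, and both terms of the ratio in (3) are positive, then some finite $U$ satisfies $\ell_U(X\to y)=\ell_g(X\to y)$.*
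3. *(Smallest alphabet.) Let $p:=\min_xP_X(x)$. There is a channel $P_{U\mid X}$ with $\lceil1/p\rceil$ output letters that attains PML for all mechanisms $P_{Y\mid X}$ and all outcomes. No channel with fewer letters does so.*

*Proof.* 1) A maximum is at least an average, so $V_g(Q)\ge\min_xs(x)/|\mathcal W|$ for every $Q$. Any $n\ge|\mathcal W|/\min_xs(x)$ therefore works.

2) Repeat the proof of Theorem 2 with integrals over $x$. Boundedness permits the scaling, and the list that determines $n$ has two entries.

3) Let $m:=|\mathcal X|$ and $N:=\lceil1/p\rceil\ge m$. If $N=m$, then $P_X$ is uniform and $U=X$ works. Otherwise, use (5) with $g=pg^*$ and $n=N-m$. Each letter of $\mathcal W$ has prior probability $p$, and each erasure letter has prior probability $(1-mp)/(N-m)\le p$. With $r$ as above, some letter of $\mathcal W$ has posterior probability $pr$. Hence, $\ell_U(X\to y)\ge\log r$, and equality follows from Theorem 1.

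Conversely, the mechanism $Y=X$ has an outcome with PML equal to $\log(1/p)$. By (6), attaining it requires $|\mathcal U|\ge1/p$. ∎

## III. Relationship to Other Proofs

In this section, we compare our argument with earlier ones and identify the ingredients taken from them. Table I gives a summary.

**Table I.** Constructions of the randomized function.

| Proof | Result | Construction | One $U$ for all $y$ |
|---|---|---|---|
| [1, Sec. II-A] | Theorem 1 | Shattering channel | Yes |
| [5] | Theorem 1 | One letter kept and the others split, then a limit | No |
| [1, App. A] | Theorem 2 | Two shattering channels and their mixture, in three cases with a final correction | No |
| This paper | Both | Channel (5) | Yes |

### A. The Original Proof of the Equivalence

The proof in [1, App. A] fixes $y$ and selects two columns of $g$, one optimal for the prior and one for the posterior. It turns each column into a channel by repeating the entry $g(x,w)$ a total of $\lfloor1/g(x,w)\rfloor$ times and adding a remainder. It then distinguishes cases according to whether the two guesses coincide and whether their supports coincide.

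Part 1 of Theorem 2 is proved here as it is there. Scaling $g$ and placing probability on many unlikely letters also appear there, the latter as a repair for secrets with zero gain. Our observation is that, once the *row sums* are at most one, this repair can absorb all of the missing probability. The selection of columns, the rounding, the mixture, and the cases then become unnecessary.

### B. Other Proofs of the Formula

Theorem 1 is a special case of a variational formula of Kurri et al. [5, Thm. 1]. Their channel keeps one letter $x^*$ and splits every other letter into many equal pieces, so it is essentially (5) for the single guess with gain $\mathbb 1[x=x^*]$. Their argument is already short when specialized to PML, and for Theorem 1 in isolation our saving over it is small. It does not, however, reproduce the leakage of a prescribed gain function $g(x,w)$, which is what Theorem 2 requires.

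The maximization over $g$ in Section II-C is standard. The gain function $g^*$ comes from Alvim et al. [4], and related maximizations appear in [6] and [8].

### C. Correlated Secrets

For average-case leakage, Bordenabe and Smith [9] proved an equivalence between $g$-leakage and the min-entropy leakage of a correlated secret. We have not been able to compare our argument with the full text of [9], and we claim no priority over it for padding a gain matrix in that setting.

Romanelli et al. [10, Thm. 4.2] give a reduction that they describe as similar to [9]. It normalizes $P_X(x)g(x,w)$ into a joint distribution, which replaces the prior by one proportional to $P_X(x)s(x)$. This preserves the average-case leakage, but it subtracts $\log\big(\mathbb E[s(X)\mid Y=y]/\mathbb E[s(X)]\big)$ from the leakage of $y$. It therefore does not yield Theorem 2, in which both $P_{XY}$ and the pointwise leakage must be preserved.

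## IV. Conclusions

Up to scaling, every gain function is part of a channel whose remaining letters are not worth guessing. This gives the equivalence of the two threat models behind PML in a few lines, and it reduces the formula for PML to the inequality $P_{X\mid Y=y}\le rP_X$ and one gain function that makes it tight.

## References

[1] S. Saeidian, G. Cervia, T. J. Oechtering, and M. Skoglund, "Pointwise maximal leakage," *IEEE Trans. Inf. Theory*, vol. 69, no. 12, 2023. arXiv:2205.04935.

[2] I. Issa, A. B. Wagner, and S. Kamath, "An operational approach to information leakage," *IEEE Trans. Inf. Theory*, vol. 66, no. 3, 2020. arXiv:1807.07878.

[3] M. S. Alvim, K. Chatzikokolakis, C. Palamidessi, and G. Smith, "Measuring information leakage using generalized gain functions," in *Proc. IEEE CSF*, 2012.

[4] M. S. Alvim, K. Chatzikokolakis, A. McIver, C. Morgan, C. Palamidessi, and G. Smith, "Additive and multiplicative notions of leakage, and their capacities," in *Proc. IEEE CSF*, 2014.

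[5] G. R. Kurri, O. Kosut, and L. Sankar, "A variational formula for infinity-Rényi divergence with applications to information leakage," in *Proc. IEEE ISIT*, 2022. arXiv:2202.06040.

[6] S. Saeidian, G. Cervia, T. J. Oechtering, and M. Skoglund, "Pointwise maximal leakage on general alphabets," in *Proc. IEEE ISIT*, 2023. arXiv:2304.07722.

[7] S. Saeidian, L. Grosse, P. Sadeghi, M. Skoglund, and T. J. Oechtering, "Information density bounds for privacy," arXiv:2407.01167.

[8] N. Fernandes, A. McIver, and P. Sadeghi, "Explaining $\epsilon$ in local differential privacy through the lens of quantitative information flow," arXiv:2210.12916.

[9] N. E. Bordenabe and G. Smith, "Correlated secrets in quantitative information flow," in *Proc. IEEE CSF*, 2016, pp. 93–104.

[10] M. Romanelli, K. Chatzikokolakis, C. Palamidessi, and P. Piantanida, "Estimating g-leakage via machine learning," in *Proc. ACM CCS*, 2020. arXiv:2005.04399.
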